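\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\sabcd}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\im}{Im}

\title{Products of Eisenstein series with few characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

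\begin{document}

\begin{abstract}
We show, for every factorisation $N=N_1N_2$ and every weight $k\geq 3$, that $\cM_k(N)$ is spanned by Eisenstein series and products of two Eisenstein series whose characters have moduli $N_1$ and $N_2$. At a prime $p$ dividing $N_1$ exactly once, about one sixth of the characters modulo $p$ suffice. At every level $N>1$ this gives an explicit spanning set of products whose size exceeds $\dim\cS_k(N)$ by a factor that tends to $1$ as the largest prime factor of $N$ grows. There is an analogue in weight $2$. We also extend the theorem of Dickson and Neururer, with their original generators, to all levels divisible by the squares of at most five odd primes.
\end{abstract}

\maketitle

\section{Introduction}

A modular form in $\cM_k(N,\chi)$ is the sum of an element of the Eisenstein space $\cE_k(N,\chi)$, which is easy to write down, and a cusp form in $\cS_k(N,\chi)$, which is not. Multiplying two Eisenstein series of smaller weight is a cheap way to reach the cusp forms. The products outnumber the dimension, and in this article we ask which of them are needed.

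For $N=1$ the products $E_lE_{k-l}$ span the cusp forms modulo $E_k$, by the Rankin--Selberg method \cite{Za}. Hirose--Sato--Tasaka \cite{HST} showed that, roughly, those with $k/3\leq l\leq k/2$ are enough. Spanning results for prime level are due to Imamo\u{g}lu--Kohnen \cite{IK} and Kohnen--Martin \cite{KM}. To describe the general case, let $\phi,\psi$ be primitive characters of conductors $C_1,C_2$ with $\phi\psi(-1)=(-1)^l$, and let
\[
E_l^{\phi,\psi}(z)=e_l^{\phi,\psi}+2\sum_{m\geq1}\sum_{d\mid m}\phi(m/d)\psi(d)d^{l-1}e^{2\pi imz}
\]
be the usual Eisenstein series of level $C_1C_2$ and character $\phi\psi$. Write $\one$ for the trivial character and $B_d$ for the slash action of $\sabcd d001$. The work of Borisov--Gunnells \cite{BG1,BG2} implies that, for $k\geq3$ and all $N$, the products $E_l^{\one,\psi}|B_{d_1}\cdot E_{k-l}^{\one,\overline\psi}|B_{d_2}$ generate $\cM_k(N)$ modulo $\cE_k(N)$. Their generators correspond to Manin symbols. They involve every character modulo $N$, and there are about $(k-1)\nu(N)/4$ of them, where $\nu(N)=[\SL_2(\Z):\Gamma_0(N)]$. This is three times the main term of the dimension formula \cite{CO}
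\begin{equation}\label{eq:dim}
\dim\cS_k(N,\chi)=\frac{k-1}{12}\,\nu(N)+O_\varepsilon(N^{1/2+\varepsilon}).
\end{equation}

Dickson--Neururer \cite{DN} restricted the lifts. Let $Q_k(N)$ be spanned by the products
\[
E_l^{\phi,\psi}|B_{d_1}\cdot E_{k-l}^{\overline\phi,\overline\psi}|B_{d_2},\qquad d_1C_1d_2C_2=N,
\]
in which $E_2^{\one,\one}$ does not occur and every prime factor of $d_1C_1$ divides $N$ exactly once. As in \cite[\S5]{DN}, put $\cQ_k(N)=\sum_{N_0d\mid N}Q_k(N_0)|B_d$. Their main theorem states that
\begin{equation}\label{eq:DN}
\cM_k(N)=\cQ_k(N)+\cE_k(N)
\end{equation}
for even $k\geq4$, provided that $S(N)=\{q\text{ prime}:q^2\mid N\}$ has at most two elements. They ask how much redundancy there is among the generators, especially in weight $2$. Fujiyoshi \cite{Fu} proved \eqref{eq:DN} whenever certain trees attached to $S(N)$ are finite. By a computer search this holds for all sets of at most four primes, but it fails for $\{2,3,5,7,19\}$. In another direction, Raum--Xia \cite{RX} fix the weights of both factors at the cost of raising their level.

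Our main result restricts the characters, at every level. Let $\cE_l^{\phi,\psi}(N)$ be the space of holomorphic modular forms in the span of the $E_l^{\phi,\psi}|B_d$ with $dC_1C_2\mid N$. It is zero if $\phi\psi(-1)\neq(-1)^l$, and imprimitive characters stand for the primitive ones inducing them. We write $\phi_p$ for the $p$-part of $\phi$.

\begin{thm}\label{thm:main}
Let $k\geq3$, let $N=N_1N_2$ be any factorisation, and let $\chi$ be a character modulo $N_2$ with $\chi(-1)=(-1)^k$.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:main}
\cM_k(N,\chi)=\cE_k(N,\chi)+\sum_{l=1}^{k-1}\ \sum_{\phi\bmod N_1}\ \sum_{\psi\bmod N_2}\cE_l^{\phi,\psi}(N)\cdot\cE_{k-l}^{\overline\phi,\chi\overline\psi}(N).
\end{equation}
\item Let $p$ be a prime dividing $N_1$ exactly once, and let $\omega$ be any generator of the group of characters modulo $p$. Then \eqref{eq:main} remains true if we keep only those $\phi$ with
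\begin{equation}\label{eq:window}
\phi_p=\omega^j,\qquad j\in\{0,1\}\quad\text{or}\quad\lfloor p/3\rfloor\leq j<p/2.
\end{equation}
\item If $N_1=p$, the triple sum can be replaced by the span of an explicit list of at most
\[
\Big(1+\frac{49}{p}\Big)\frac{k-1}{12}\,\nu(N)
\]
products of two Eisenstein series.
\end{enumerate}
\end{thm}

The factors $N_1$ and $N_2$ need not be coprime. For trivial $\chi$ we may therefore take $p$ in (3) to be the largest prime factor of $N$. This tends to infinity along a set of levels of density one, and by \eqref{eq:dim} the list is then asymptotically as short as possible, uniformly in $k$.

Part (1) with $N_1=1$ is essentially the theorem of Borisov--Gunnells. For $N=q^a$ it shows that conductors up to $q^{\lceil a/2\rceil}$ suffice, where \cite{DN} uses conductors up to $q^a$. The exponent $1/2$ cannot be lowered, because the terms of the shape \eqref{eq:main} in which $\phi$ and $\psi$ have conductor at most $C$ span a space of dimension $O_\varepsilon(kC^2N^\varepsilon)$.

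In weight $2$ the central $L$-value intervenes, as it does in \cite{BG1,DN}. Let $\cS_{2,\mathrm{rk}=0}(N,\chi)$ be spanned by the lifts to level $N$ of the newforms $g$ of character $\chi$ with $L(g,1)\neq0$.

\begin{thm}\label{thm:two}
For $k=2$ the right hand side of \eqref{eq:main} contains $\cS_{2,\mathrm{rk}=0}(N,\chi)$. With $p$ and $\omega$ as above, this remains true if we keep only $\phi_p=\omega^j$ with $j=0$ or $\lfloor p/3\rfloor\leq j<p/2$. In particular, $\cS_{2,\mathrm{rk}=0}(p)\oplus\cE_2(p)$ is spanned by $\cE_2(p)$ and the at most $(p+13)/12$ products
\[
E_1^{\one,\omega^j}E_1^{\one,\omega^{-j}},\qquad j\text{ odd},\quad\lfloor p/3\rfloor\leq j<p/2 .
\]
\end{thm}

Our last result concerns the space $\cQ_k(N)$ itself.

\begin{thm}\label{thm:five}
Let $k\geq4$ be even and $N=2^ep_1^{a_1}\cdots p_5^{a_5}N'$, where the $p_i$ are primes, $e,a_i\geq0$, and $N'$ is squarefree. Then \eqref{eq:DN} holds.
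\end{thm}

Here are three examples.
\begin{enumerate}
\item $N=101$, $k=2$. There are $25$ distinct products $E_1^{\one,\psi}E_1^{\one,\overline\psi}$. The nine with $\psi=\omega^{33},\omega^{35},\dots,\omega^{49}$ suffice.
\item $N=576$. Taking $N_1=N_2=24$, we need only real characters, in every even weight $k\geq4$.
\item $N=3990^2$. Here $S(N)=\{2,3,5,7,19\}$, so \cite{Fu} does not apply, but Theorem \ref{thm:five} does. More generally it gives \eqref{eq:DN} for all $N<255255^2$.
\end{enumerate}

We sketch the proof of Theorem \ref{thm:main}. The Petersson products of a cusp form $f$ with the products in \eqref{eq:main} can be assembled into a polynomial-valued function $P_f$. In \S\ref{sec:gen} we show that $P_f$ satisfies the Manin relations and determines $f$. The link between products and Manin symbols goes back to Borisov--Gunnells, and we derive it by unfolding both factors at once, an idea of Khuri-Makdisi--Raji \cite{KR}. The main new step is the vanishing criterion of \S\ref{sec:van}. We view $\omega$ as the Teichm\"uller character and reduce modulo $p$. Characters then become monomials of degree $p-1$, as in the familiar passage from level $p$ to weight $p+1$ (see \cite{AS}). The three-term Manin relation becomes a relation between multiples of high powers of three linear forms, and a classical lemma of Jordan excludes it.

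Theorem \ref{thm:five} is proved in \S\ref{sec:Q} by following the three-term relation through the Farey tessellation, as in \cite{DN,Fu}. The additional input is that newforms of level divisible by $4$ change sign under $z\mapsto z+\frac12$. No computer search is needed.

Two problems remain open. The list in Theorem \ref{thm:main} is in general not a basis, and we have not been able to decide whether \eqref{eq:DN} holds for every $N$.

\section{Preliminaries}

Throughout, $k\geq2$, $n=k-2$, $N=N_1N_2$, and $\chi$ is a character modulo $N_2$ with $\chi(-1)=(-1)^k$. For $M=\sabcd abcd$ of positive determinant we put $(f|M)(z)=(\det M)^{k/2}(cz+d)^{-k}f(Mz)$. The Petersson product is linear in its first argument.

Let $A=\Z/N_1\Z\times\Z/N_2\Z$. For $\lambda=(\lambda_1,\lambda_2)\in A^\times$ put $\chi(\lambda)=\chi(\lambda_2)$. Given $l\geq1$ and a function $\theta$ on $A$, define
\[
G_l(\theta;z,s)=\sum_{(a,b)\in\Z^2\setminus\{0\}}\frac{\theta(a,b)\,\im(\tau)^s}{(a\tau+b)^l\,|a\tau+b|^{2s}},\qquad\tau=N_2z .
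\]
The following facts can be found in \cite[\S\S7.1--7.2]{Mi}. The series continues to an entire function of $s$, of moderate growth at the cusps locally uniformly in $s$. Its value $G_l(\theta)$ at $s=0$ is holomorphic in $z$ if $l\neq2$. For $l=2$ it is holomorphic up to a fixed multiple of $\im(z)^{-1}\sum_u\theta(u)$. We write $G_l(u)$ when $\theta$ is the indicator function of $u\in A$, so that $G_l(-u)=(-1)^lG_l(u)$.

Let $\phi$ and $\psi$ be characters, not necessarily primitive, to moduli $M_1\mid N_1$ and $M_2\mid N_2$. We attach to them the function
\[
\theta(a,b)=\phi(aM_1/N_1)\,\overline\psi(bM_2/N_2),
\]
which is zero if an argument is not an integer. We call $\theta=(\phi,\psi)$ a \emph{label}, and call it \emph{principal} if $\phi$ and $\psi$ are. The labels form an orthogonal basis of the functions on $A$, and the principal ones are the indicator functions of the $A^\times$-orbits. Suppose that $\phi,\psi$ are induced by primitive characters $\phi_0,\psi_0$ of conductors $C_1,C_2$. Then $G_l(\theta)=0$ unless $\phi\psi(-1)=(-1)^l$. In that case M\"obius inversion writes $G_l(\theta)$ as a linear combination of the series
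\begin{equation}\label{eq:lifts}
E_l^{\phi_0,\psi_0}|B_t,\qquad t=\frac{N_1e_1}{M_1}\cdot\frac{M_2}{C_2e_2},
\end{equation}
where $e_i$ runs over the squarefree divisors of $M_i$ prime to $C_i$. Here $E_2^{\one,\one}$ includes its non-holomorphic term.

Let $\theta_0$ be the indicator function of $A^\times$. For a principal label $\theta$ put
\[
G_2^*(\theta)=G_2(\theta)-\frac{\|\theta\|^2}{\|\theta_0\|^2}\,G_2(\theta_0),\qquad\|\theta\|^2=\sum_u|\theta(u)|^2 .
\]
In all other cases put $G_l^*(\theta)=G_l(\theta)$. Then $G_l^*(\theta)\in\cE_l^{\phi,\psi}(N)$ for every label.

Let $\Omega$ be the set of pairs $u=(a,b)$, $v=(c,d)$ of elements of $A$ with
\[
\gcd(a,c,N_1)=\gcd(b,d,N_2)=1 .
\]
The group $\GL_2(\Z)$ acts on $\Omega$ through the column $(u,v)^T$. We call two labels $\theta=(\phi,\psi)$ and $\theta'=(\phi',\psi')$ \emph{compatible} if $\lcm(M_i,M_i')=N_i$ for $i=1,2$, the character $\phi\phi'$ is principal, and $\psi\psi'=\chi$. The functions $\theta(u)\theta'(v)$ for compatible pairs form an orthogonal basis of
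\begin{equation}\label{eq:space}
\{h:\Omega\to\C\ ;\ h(\lambda u,\lambda v)=\overline\chi(\lambda)h(u,v)\text{ for }\lambda\in A^\times\}.
\end{equation}

We need a variant of the Hecke operators on $\cS_k(N,\chi)$. Let $D_m$ be the set of integral matrices $\sabcd abcd$ of determinant $m$ with $N\mid c$ and $\gcd(a,N_2)=\gcd(d,N_1)=1$, and put
\[
\widetilde T_mf=m^{k/2-1}\sum_{M\in\Gamma_0(N)\backslash D_m}\chi(a)\,f|M .
\]

\begin{lem}\label{lem:hecke}
The series $\sum_m\widetilde T_m\,m^{-s}$ continues meromorphically and is regular at $s=k-1$. Its value $\cL$ there is invertible if $k\geq3$. If $k=2$, the kernel of $\cL$ is the orthogonal complement of $\cS_{2,\mathrm{rk}=0}(N,\chi)$.
\end{lem}

\begin{proof}
Let $m_1,m_2$ be coprime. In the order of integral matrices with $N\mid c$, an element of determinant $m_1m_2$ is a product of elements of determinants $m_1$ and $m_2$, uniquely up to $\Gamma_0(N)$. The entries $a$ and $d$ are multiplicative modulo $N$ on this order, so $\widetilde T_{m_1m_2}=\widetilde T_{m_1}\widetilde T_{m_2}$.

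Let $q$ be prime and $i\geq1$. We compare with the definitions in \cite[\S4.5]{Mi}. If $q\nmid N_1$, then $\widetilde T_{q^i}$ is the usual Hecke operator, which is $U_q^i$ when $q\mid N$. If $q\mid N_1$ and $q\nmid N_2$, it is $(\chi(q)U_q^*)^i$, where $U_q^*$ is the adjoint of $U_q$. If $q$ divides both $N_1$ and $N_2$, then $D_{q^i}$ is empty.

On the span of the lifts of a newform $g$ the series therefore acts as
\[
L^{(N)}(g,s)\prod_{q\mid N}(1-V_qq^{-s})^{-1},\qquad V_q\in\{U_q,\ \chi(q)U_q^*,\ 0\},
\]
where $L^{(N)}$ lacks the Euler factors at the primes dividing $N$. By Deligne's bound \cite{De} and newform theory, the eigenvalues of $V_q$ and the inverse roots of the missing factors have absolute value at most $q^{(k-1)/2}$. So $\cL$ is invertible on this span if $L(g,k-1)\neq0$, and zero on it otherwise. The value $L(g,k-1)$ is non-zero for $k\geq4$ by the Euler product, and for $k=3$ by the non-vanishing on the edge of the critical strip \cite{JS}.
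\end{proof}

For $H\in\cS_k(\Gamma(N))$ and $g\in\SL_2(\Z)$ put
\[
r_H(g)(X,Y)=\int_0^{i\infty}(H|g)(\tau)\,(X-\tau Y)^n\,d\tau ,
\]
and let $\epsilon=\sabcd{-1}001$. We use the following part of the Eichler--Shimura theorem.

\begin{prop}[{\cite[Theorem 2.1]{PP}}]\label{prop:ES}
If $r_H(g)(X,Y)=r_H(\epsilon g\epsilon)(-X,Y)$ for all $g\in\SL_2(\Z)$, then $H=0$.
\end{prop}

The last ingredient is Jordan's lemma on binary forms \cite{GY}. We include the proof because we need it in positive characteristic.

\begin{lem}\label{lem:jordan}
Let $L_1,L_2,L_3$ be pairwise non-proportional binary linear forms over a field of characteristic zero or greater than $d$. Let $F_i$ be a form of degree $d$ divisible by $L_i^{d+1-m_i}$, where $m_i\geq0$ and $m_1+m_2+m_3\leq d+1$. If $F_1+F_2+F_3=0$, then every $F_i$ is zero.
\end{lem}

\begin{proof}
Since $d!\neq0$, the homogeneous differential operators of order $d$ with constant coefficients form the dual of the space of forms of degree $d$. Let $I_i$ be the $m_i$-dimensional space of multiples of $L_i^{d+1-m_i}$. Let $\partial_i\neq0$ be a first order operator with $\partial_iL_i=0$. The multiples of $\partial_i^{m_i}$ annihilate $I_i$, and by counting dimensions they form its full annihilator. So the annihilator of $I_1+I_2+I_3$ consists of the multiples of $\partial_1^{m_1}\partial_2^{m_2}\partial_3^{m_3}$. It has codimension $m_1+m_2+m_3$, so the sum is direct.
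\end{proof}

\section{A vanishing criterion for period polynomials}\label{sec:van}

Let $P$ be a function from $\Omega$ to the forms of degree $n$ in $X$ and $Y$. We write its values as $P(u,v)$, or as $P(\bx,\by)$ with $\bx=(u,X)$ and $\by=(v,Y)$. Put $\bz=-\bx-\by=(w,Z)$. We are interested in the relations
\begin{gather}
P(\bx,\by)=P(\by,\bx)=-P(-\bx,\by),\label{eq:two}\\
P(\bx,\by)+P(\by,\bz)+P(\bz,\bx)=0.\label{eq:three}
\end{gather}
Suppose that $P(\bx,\by)=R(\bx,\by)+R(\by,\bx)$, where $R$ is odd in each of its two arguments. Put
\[
\Delta R(\bx,\by)=R(\bx,\by)-R(\bx,\bx+\by).
\]
This equals $R(\bx,\by)+R(\bx,\bz)$, so \eqref{eq:three} becomes
\begin{equation}\label{eq:delta}
\Delta R(\bx,\by)+\Delta R(\by,\bz)+\Delta R(\bz,\bx)=0 .
\end{equation}

The following lemma will dispose of the non-holomorphic series of weight $2$.

\begin{lem}\label{lem:alpha}
Let $k\geq3$. If $R=\alpha(u)X^{n-1}Y$ is odd in each argument and satisfies \eqref{eq:delta}, then $\alpha=0$.
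\end{lem}

\begin{proof}
The relation reads $\alpha(u)X^n+\alpha(v)Y^n+\alpha(w)Z^n=0$, and every $u\in A$ occurs in some pair in $\Omega$. For $n\geq2$ the three powers are linearly independent. For $n=1$ we get $\alpha(u)=\alpha(v)$, and the pair $(-u,v)$ gives $\alpha(-u)=\alpha(v)$. In this case $\alpha$ is odd, so it vanishes.
\end{proof}

Now let $p\geq5$ divide $N_1$ exactly once. Define $A'$ and $\Omega'$ like $A$ and $\Omega$, with $N_1/p$ in place of $N_1$. Then $A=\F_p\times A'$ and $\Omega=(\F_p^2\setminus\{0\})\times\Omega'$. We write $u=(\xi,u')$ and $v=(\eta,v')$.

\begin{thm}\label{thm:van}
Let $\omega$ generate the characters modulo $p$, and let $m=\lfloor p/3\rfloor$. For $k\geq3$ let
\[
R(\bx,\by)=\alpha(\xi,u')X^{n-1}Y+\sum_{2\leq j<m}\overline\omega^{\,j}(\xi)\,\omega^j(\eta)\,R_j(u',v';X,Y),
\]
where $\alpha(\xi,u')=\alpha(1,u')$ for all $\xi\neq0$. For $k=2$ omit the first term and sum over $1\leq j<m$. If $R$ is odd in each argument and satisfies \eqref{eq:delta}, then $R=0$.
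\end{thm}

\begin{proof}
Suppose first that $k\geq3$. Summing $R$ over $(\xi,\eta)\neq(0,0)$ kills the terms containing $\omega$ and leaves
\[
(p-1)\big(\alpha(0,u')+p\,\alpha(1,u')\big)X^{n-1}Y .
\]
This function on $\Omega'$ satisfies the hypotheses of Lemma \ref{lem:alpha}, so $\alpha(0,u')=-p\,\alpha(1,u')$.

After this substitution, \eqref{eq:delta} is a homogeneous linear system over $\Q(\omega)$. The unknowns are the numbers $\alpha(1,u')$ and the coefficients of the $R_j$. Since $\omega$ is a generator, we can embed $\Q(\omega)$ in $\Q_p$ so that $\omega(\xi)\equiv\xi\pmod p$. If the system has a non-zero complex solution, it therefore has a solution over $\Z_p$ that is non-zero modulo $p$. Its reduction is
\begin{equation}\label{eq:red}
\overline R=\xi^{p-1}\,\overline\alpha(1,u')X^{n-1}Y+\sum_{2\leq j<m}\xi^{p-1-j}\eta^j\,\overline R_j(u',v';X,Y).
\end{equation}

Fix $(u',v')$, and take the coefficient of one monomial in $X,Y$ in the reduction of \eqref{eq:delta}. The three terms are given by forms of degree $p-1$ in $\xi,\eta$. These are divisible by $\xi^{p-m}$, $\eta^{p-m}$ and $(\xi+\eta)^{p-m}$ respectively. Their sum vanishes at the $p+1$ points of $\mathbb P^1(\F_p)$, so it is the zero form. As $3m\leq p$, Lemma \ref{lem:jordan} with $d=p-1$ shows that each term vanishes.

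Hence $\overline R(\bx,\by)=\overline R(\bx,\by-t\bx)$ for all integers $t$. Taking $\xi=1$ and $t\equiv\eta\pmod p$, we find
\[
\overline R\,\big|_{\xi=1}=\overline\alpha(1,u')X^{n-1}(Y-\eta X)\qquad\text{for all }\eta\in\F_p .
\]
Both sides are polynomials in $\eta$ of degree less than $p$, so their coefficients agree. There is no linear term in \eqref{eq:red}, so $\overline\alpha(1,u')=0$. It follows that every $\overline R_j$ vanishes, a contradiction.

For $k=2$ the same argument without $\alpha$ gives $\overline R|_{\xi=1}=0$ directly.
\end{proof}

\section{Generating cusp forms with few characters}\label{sec:gen}

For $f\in\cS_k(N,\chi)$ and $(u,v)\in\Omega$ define
\[
P_f(u,v)=\sum_{l=1}^{k-1}\Big\langle f,\ \sum_{\lambda\in A^\times}\overline\chi(\lambda)\,G_l(\lambda u)\,G_{k-l}(\lambda v)\Big\rangle X^{l-1}Y^{k-l-1}.
\]
Its coefficients lie in the space \eqref{eq:space}. Expanding them in the orthogonal basis gives
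\begin{equation}\label{eq:expand}
P_f(u,v)=\sum_{l}\sum_{\theta,\theta'}\kappa_l(\theta,\theta')\,\theta(u)\theta'(v)X^{l-1}Y^{k-l-1},\qquad
\kappa_l(\theta,\theta')=|A^\times|\,\frac{\langle f,G_l(\theta)G_{k-l}(\theta')\rangle}{\|\theta\|^2\|\theta'\|^2},
\end{equation}
where the inner sum is over compatible pairs.

\begin{prop}\label{prop:RS}
The function $P_f$ satisfies \eqref{eq:two} and \eqref{eq:three}. Put $H(\tau)=(\cL f)(\tau/N_2)$. If the rows of $\gamma\in\SL_2(\Z)$ reduce to $u$ and $v$, then
\begin{equation}\label{eq:RS}
P_f(u,v)=c_0\big(r_H(\gamma^{-1})(X,Y)-r_H(\epsilon\gamma^{-1}\epsilon)(-X,Y)\big),
\end{equation}
where $c_0\neq0$ is independent of $f$ and $\gamma$. In particular, $P_f=0$ implies $\cL f=0$.
\end{prop}

\begin{proof}
Relation \eqref{eq:two} is clear from the definition. Put $F(\tau)=f(\tau/N_2)$. Let $\Gamma$ be the group of $\sabcd abcd\in\SL_2(\Z)$ with $N_1\mid c$ and $N_2\mid b$. It acts on $F$ through $\chi(d)$. For an integral matrix $M$ put $e_{u,v}(M)=\chi(\lambda)$ if its rows reduce to $\lambda u$ and $\lambda v$ for some $\lambda\in A^\times$, which is then unique. Otherwise put $e_{u,v}(M)=0$.

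Give both Eisenstein series the same large real parameter $s$. The second argument of the Petersson product defining $P_f$ becomes
\[
\sum_{M=\sabcd abcd}\frac{\overline{e_{u,v}(M)}\,\im(\tau)^{2s}}{(a\tau+b)^l(c\tau+d)^{k-l}\,|a\tau+b|^{2s}|c\tau+d|^{2s}},
\]
summed over matrices with non-zero rows. The sum of the absolute values has moderate growth, which justifies the rearrangements below.

The terms with $\det M=0$ form a linear combination of real analytic Eisenstein series of weight $k$ for $\Gamma(N)$, and so are orthogonal to $F$. The terms with $\det M<0$ give $(-1)^l$ times the terms with $\det M>0$ for the pair $(-u,v)$.

If $\det M=m>0$, the summand is $\overline{e_{u,v}(M)}\,m^{-k/2-2s}\varphi|M$, where $\varphi(\tau)=\tau^{-l}(\im(\tau)/|\tau|)^{2s}$. Define the cusp forms
\[
F_m^{u,v}=m^{k/2-1}\sum_{M\in\{\det M=m\}/\Gamma}e_{u,v}(M)\,F|M^{-1}.
\]
By unfolding, the terms of positive determinant contribute a fixed positive multiple of
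\[
\sum_{m\geq1}m^{1-k-2s}\iint_{y>0}F_m^{u,v}(\tau)\,\overline{\varphi(\tau)}\,y^{n}\,dx\,dy,\qquad\tau=x+iy.
\]
We pass to polar coordinates and rotate each ray to the imaginary axis. This is permitted because $F_m^{u,v}$ decays exponentially at $0$ and $\infty$. The double integral becomes
\[
J_l(s)\int_0^{i\infty}F_m^{u,v}(\tau)\,\tau^{k-l-1}\,d\tau,\qquad J_l(s)=\int_0^\pi e^{i(2l-k)\vartheta}\sin^{n+2s}\vartheta\,d\vartheta .
\]
The binomial theorem gives $J_l(0)=\pi(-2i)^{-n}(-1)^{k-l-1}\binom n{l-1}\neq0$. Put
\[
\rho_m(\bx,\by)=\int_0^{i\infty}F_m^{u,v}(\tau)(X-\tau Y)^n\,d\tau .
\]
The Petersson products are analytic in $s$. It follows that the series
\begin{equation}\label{eq:dirichlet}
\sum_{m\geq1}m^{1-k-2s}\big(\rho_m(\bx,\by)-\rho_m(-\bx,\by)\big)
\end{equation}
continues meromorphically to $\operatorname{Re}s>-\frac12$ and is regular at $s=0$, and that $P_f$ is a fixed non-zero multiple of its value there.

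Applying $\gamma\in\SL_2(\Z)$ to $(u,v)^T$ replaces $F_m^{u,v}$ by $F_m^{u,v}|\gamma^{-1}$. So applying $\gamma$ to $(\bx,\by)^T$ has the effect of moving the path in $\rho_m(\bx,\by)$ by $\gamma^{-1}$. Reversing the path gives $-\rho_m(-\bx,\by)=\rho_m(\by,\bx)$. Integrating around the triangle $0,\infty,-1$ gives
\[
\rho_m(\bx,\by)+\rho_m(\by,\bz)+\rho_m(\bz,\bx)=0 .
\]
Thus every term of \eqref{eq:dirichlet} satisfies \eqref{eq:three}, and so does $P_f$.

Let $u,v$ be the rows of the identity matrix. Taking adjugates and conjugating by $\sabcd{N_2}001$ maps the matrices of determinant $m$ in the support of $e_{u,v}$ bijectively to $D_m$. This shows that $F_m^{u,v}$ equals $H_m(\tau):=(\widetilde T_mf)(\tau/N_2)$. If $u,v$ are the rows of $\gamma$, we deduce $F_m^{u,v}=H_m|\gamma^{-1}$. The pair $(-u,v)$ is obtained from the rows of $\epsilon\gamma\epsilon$ by multiplying with $\lambda=(-1,1)$, and $\chi(\lambda)=1$. Hence $F_m^{-u,v}=H_m|\epsilon\gamma^{-1}\epsilon$. Substituting in \eqref{eq:dirichlet} gives \eqref{eq:RS}, and the last assertion follows from Proposition \ref{prop:ES}.
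\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Our list consists of the non-zero products
\begin{equation}\label{eq:list}
G_l^*(\theta)\,G_{k-l}^*(\theta'),\qquad1\leq l\leq k-1,
\end{equation}
where $\theta=(\phi,\psi)$ and $\theta'$ are compatible. In parts (2) and (3) we require that $\phi$ satisfies \eqref{eq:window}. These products lie in the right hand side of \eqref{eq:main}. By Proposition \ref{prop:RS} and Lemma \ref{lem:hecke}, it suffices to show that $P_f=0$ for every cusp form $f$ orthogonal to the list.

Consider first the terms of \eqref{eq:expand} that involve a principal label in weight $2$. For these $\phi$ is principal, so the corresponding products \eqref{eq:list} are orthogonal to $f$. If only the second factor is modified by the star, this says
\[
\kappa_{k-2}(\theta,\theta')=\kappa_{k-2}(\theta,\theta_0).
\]
If both are modified, which happens when $k=4$ and $\chi$ is principal, it says
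\[
\kappa_2(\theta,\theta')=\kappa_2(\theta,\theta_0)+\kappa_2(\theta_0,\theta')-\kappa_2(\theta_0,\theta_0).
\]
Put $\alpha=\sum_\theta\kappa_{k-2}(\theta,\theta_0)\,\theta$, summed over the labels compatible with $\theta_0$, and subtract the constant $\frac12\kappa_2(\theta_0,\theta_0)$ in the second case. The principal labels add up to $1$, so the terms under consideration add up to
\[
\alpha(u)X^{n-1}Y+\alpha(v)XY^{n-1}.
\]
Moreover $\alpha(-u)=(-1)^k\alpha(u)$, and $\alpha$ is invariant under $(\Z/N_1\Z)^\times$.

Every other coefficient $\kappa_l(\theta,\theta')$ belonging to the list is zero. In part (1), Lemma \ref{lem:alpha} now gives $P_f=0$.

In part (2), the symmetry $\kappa_l(\theta,\theta')=\kappa_{k-l}(\theta',\theta)$ shows that all remaining terms have $\phi_p=\omega^{\pm j}$ with $2\leq j<\lfloor p/3\rfloor$. For $p\leq7$ there are none, and we conclude as before. Otherwise let $R$ be the sum of $\alpha(u)X^{n-1}Y$ and the terms with $\phi_p=\omega^{-j}$. Then $P_f(\bx,\by)=R(\bx,\by)+R(\by,\bx)$, and $R$ satisfies the hypotheses of Theorem \ref{thm:van}. So $P_f=0$.

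It remains to count the list for $N_1=p$. There are $k-1$ values of $l$. There are $\nu(N_2)$ pairs $(\psi,\psi')$, since this is the dimension of \eqref{eq:space} when $N_1$ is replaced by $1$. These choices fix the parity of $\phi$. The range $\lfloor p/3\rfloor\leq j<p/2$ contains at most $(p+7)/6$ integers, and so at most $(p+13)/12$ of a given parity. Each non-principal $\phi$ gives one pair $(\phi,\phi')$, and $j=0$ gives three. The total is at most $(k-1)\nu(N_2)(p+49)/12$, and $p\,\nu(N_2)\leq\nu(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
No factor has weight $2$, so $\alpha$ is absent. The argument above, with the case $k=2$ of Theorem \ref{thm:van}, shows that a cusp form orthogonal to the list lies in $\ker\cL$. By Lemma \ref{lem:hecke}, the span of the cuspidal projections of the list contains $\cS_{2,\mathrm{rk}=0}(N,\chi)$.

For $N_1=p$ and $N_2=1$ the list consists of multiples of the stated products, since $E_1^{\phi,\one}=E_1^{\one,\phi}$. In this case $\SL_2(\Z)$ is transitive on $\Omega$. So \eqref{eq:RS} shows conversely that $\ker\cL$ is orthogonal to the list.
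\end{proof}

\section{The new part of $Q_k(N)$}\label{sec:Q}

In this section $k\geq4$ is even, $N_1=1$, $\chi$ is principal and $S=S(N)$. Thus $A=\Z/N\Z$, and a label is a character $\psi$ modulo $M\mid N$, supported on the $u$ with $\gcd(u,N)=N/M$.

\begin{lem}\label{lem:star}
Suppose that $S\neq\emptyset$ and that $f\in\cS_k^{\mathrm{new}}(N)$ is orthogonal to $Q_k(N)$. Then $P_f(u,v)=0$ whenever $u$ is prime to $S$.
\end{lem}

\begin{proof}
The terms of \eqref{eq:expand} supported on such pairs have moduli $M,M'$ with $N/M$ prime to $S$. By \eqref{eq:lifts}, the corresponding product is a linear combination of functions
\[
E_l^{\one,\psi_0}|B_t\cdot E_{k-l}^{\one,\overline{\psi_0}}|B_{t'},\qquad t=\frac M{Ce},\quad t'=\frac{M'}{Ce'},
\]
where $C$ is the conductor of $\psi_0$ and $e,e'$ are squarefree and prime to $C$. Such a function is a lift from level $Ctt'/\gcd(t,t')^2$. The traces to lower levels of $f$ and of its Fricke image vanish. So the function, holomorphic or not, is orthogonal to $f$ unless $\gcd(t,t')=1$ and $Ctt'=N$.

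Assume these two equalities and let $q\in S$. If $q\mid C$, then $Ct$ contains the full power of $q$ in $N$. If $q\nmid C$, then $q\mid t$. In both cases $q\nmid t'$. Hence the function lies in $Q_k(N)$, unless $C=1$ and $l\in\{2,k-2\}$. In that case $q\nmid t'$ forces $q\mid N/M'$.

We conclude that $P_f(u,v)=0$ unless every prime in $S$ divides $v$. If they all do, $P_f(u,v)$ involves only $X^{n-1}Y$ and $XY^{n-1}$. Then $w=-u-v$ is prime to $S$ as well. So $P_f(\bz,\bx)=0$, while $P_f(\by,\bz)$ involves only $Y^{n-1}Z$ and $YZ^{n-1}$. For $n=2$ the forms $XY$ and $YZ$ are independent. For $n\geq4$ the forms $X^{n-1}$, $XY^{n-2}$, $ZY^{n-2}$, $Z^{n-1}$ are independent by Lemma \ref{lem:jordan}. In both cases \eqref{eq:three} gives $P_f(u,v)=0$.
\end{proof}

The rest is combinatorial. For cusps $a/c$ and $b/d$ in lowest terms, call $|ad-bc|$ their \emph{distance}. Cusps at distance $1$ are \emph{neighbours}, and they form the edges of the Farey tessellation. A prime $q\in S$ \emph{blocks} a cusp if it divides its denominator, and a cusp is \emph{free} if no prime in $S$ blocks it. A change of coordinate by $\GL_2(\Z)$ preserves distances, and in any such coordinate $q$ blocks exactly one class $t_q\in\mathbb P^1(\F_q)$. By the Chinese Remainder Theorem, every sufficiently long run of integers contains a free one. In the next two lemmas, $\sim$ is an equivalence relation on the cusps.

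\begin{lem}\label{lem:odd}
Let $S$ consist of at most five odd primes. If every free cusp is equivalent to its neighbours, then all cusps are equivalent.
\end{lem}

\begin{proof}
This also follows from the classification in \cite{Fu}, but there is a short direct proof. Suppose that some Farey edge has inequivalent ends. A triangle with one such side has a second. So there is a doubly infinite strip of triangles, each joined to the next along such a side. Every vertex of the strip is blocked, and hence no vertex lies in infinitely many of its triangles.

Move any vertex of the strip to $\infty$, so that its neighbours in the strip are $0,1,\dots,m$ with $m\geq2$. Then $\frac12$ and $m-\frac12$ are vertices of the strip too. A prime blocking $\infty$ blocks none of these points, which leaves at most four primes to block them. Four primes greater than $3$ cannot do so:
\begin{itemize}
\item If $m=2$, each blocks at most one of $0,\frac12,1,\frac32,2$.
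\item If $m=3$, the prime $5$ blocks at most two of $0,\frac12,1,2,\frac52,3$, and each larger prime at most one.
\item If $m\geq4$, each blocks at most one of $0,1,2,3,4$.
\end{itemize}
So $3$ blocks some vertex of the strip, but not the chosen one. The chosen vertex was arbitrary, so this is a contradiction.
\end{proof}

\begin{lem}\label{lem:even}
Let $S$ consist of $2$ and at most five odd primes. If every free cusp is equivalent to all cusps at distance at most $2$ from it, then all cusps are equivalent.
\end{lem}

\begin{proof}
It suffices to show that any two neighbours not blocked by $2$ are equivalent. Indeed, if $2$ blocks $\infty$, the integers are then all equivalent, and a free one among them is equivalent to $\infty$.

Move the two neighbours to $0$ and $\infty$, and suppose that $0\not\sim\infty$. The prime $2$ blocks $r/s$ only if $r+s$ is even. Each point of $\Sigma=\{0,\infty,\pm2,\pm\frac12\}$ is within distance $2$ of both $0$ and $\infty$, so it is blocked by an odd prime. The only congruences within $\Sigma$ modulo odd primes are
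\[
\pm2\equiv\pm\tfrac12\pmod3,\qquad\pm2\equiv\mp\tfrac12\pmod5 .
\]
A pair of the first kind always meets a pair of the second kind, so four odd primes block at most five points of $\Sigma$. Hence $S$ contains five odd primes, each of them blocks a point of $\Sigma$, and $3$ or $5$ blocks two.

Consider the chains $0,\pm\frac23,\pm1,\pm\frac32,\infty$. They show that, for each sign, one of $\pm\frac23$ and $\pm\frac32$ is blocked by an odd prime. These four points are congruent to points of $\Sigma$ only modulo $3$, where they reduce to $0$ or $\infty$, and modulo $7$, where they are distinct. Thus $3\in S$ and $t_3\in\{0,\infty\}$. Consequently $5$ blocks two points of $\Sigma$.

Using $t\mapsto1/t$ and $t\mapsto-t$, we may assume that $t_3=\infty$ and $t_5=2$. The other three odd primes then block $0$, $-2$ and $\frac12$. The distances from these three points to $-\frac25$, $-\frac34$ and $-\frac32$ are $(2,8,9)$, $(3,5,10)$ and $(3,1,8)$ respectively. So no prime greater than $5$ blocks $-\frac25$, $-\frac34$ or $-\frac32$. Neither does $2$, $3$ or $5$, so these cusps are free. Therefore
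\[
0\sim-\tfrac25\sim-\tfrac12\sim-\tfrac34\sim-1\sim-\tfrac32\sim\infty,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
The hypothesis passes to the divisors of $N$, and squarefree levels are covered by \cite{DN}. By induction on $N$, it is enough to show that a form $f$ as in Lemma \ref{lem:star} is zero.

Let $H$ be as in Proposition \ref{prop:RS}, let $\sigma=\sabcd0{-1}10$, and put $h=H|\sigma$. This is a multiple of the Fricke image of $\cL f$, so it lies in $\cS_k^{\mathrm{new}}(N)$. For cusps $x,y$ put
\[
\Phi\{x,y\}=\int_x^yh(z)(X-zY)^n\,dz-\int_{-x}^{-y}h(z)(X+zY)^n\,dz .
\]
In \eqref{eq:RS}, the matrix $g=\sigma^{-1}\gamma^{-1}$ has bottom row $(-v,u)$ modulo $N$. That formula says that $P_f(u,v)$ equals $c_0\Phi\{g0,g\infty\}$ up to an invertible linear change of $X,Y$. By Lemma \ref{lem:star}, $\Phi\{x,y\}=0$ whenever $x$ is free and $y$ is a neighbour of $x$. If $2\notin S$, Lemma \ref{lem:odd} now gives $\Phi=0$.

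Suppose that $2\in S$. The Fourier coefficients of $h$ of even index vanish \cite[Theorem 4.6.17]{Mi}, so $h(z\pm\frac12)=-h(z)$. Hence
\[
\Phi\{x+\tfrac12,y+\tfrac12\}(X,Y)=-\Phi\{x,y\}(X-\tfrac12Y,Y).
\]
Define $x\sim y$ to mean $\Phi\{x/2,y/2\}=0$. This equivalence relation is invariant under translation by $1$. Let $x=a/c$ be free, and let $y=b/d$ be at distance $1$ or $2$ from it. Since $c$ is odd, we may translate so that $a$ is even. Then $x/2=(a/2)/c$ is free. If the distance is $1$, then $y/2=b/(2d)$ is a neighbour of $x/2$. If it is $2$, then $b$ is even and $y/2=(b/2)/d$ is a neighbour of $x/2$. Thus $x\sim y$, and Lemma \ref{lem:even} gives $\Phi=0$.

In both cases $P_f=0$, since $\SL_2(\Z)$ is transitive on $\Omega$. So $f=0$ by Proposition \ref{prop:RS} and Lemma \ref{lem:hecke}.
\end{proof}

\end{document}
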